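\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Pa}{\mathcal P}
\newcommand{\J}{\mathcal J}
\newcommand{\Ma}{\mathcal M(\mathcal A)}
\newcommand{\Ca}{\mathcal M(\mathcal A)/\mathcal A}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\co}{co}

\begin{document}
\title{Purely infinite corona algebras of non-simple C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a $\sigma$-unital, non-unital C*-algebra, not necessarily simple. With no further hypothesis, $\Ca$ is purely infinite if and only if $\A$ has \emph{absorbing tails}: in the Cuntz semigroup of $\A$, every diagonal series dominates two copies of a tail of each of its cut-downs. If $\A$ has strict comparison by traces, then the following are equivalent:
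\begin{enumerate}
\item[(i)] $\A$ has quasicontinuous scale;
\item[(ii)] $\Ma$ has strict comparison by traces;
\item[(iii)] $\Ca$ is purely infinite;
\item[(iii$'$)] no hereditary subalgebra of $\Ca$ has a tracial state.
\end{enumerate}
When $\A$ has finitely many ideals, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $\Ma$ has finitely many ideals.
\end{enumerate}
Quasicontinuity is defined here for arbitrary $\A$. For stable $\A$ it says that each $\sigma$-unital hereditary subalgebra has finitely many extremal tracial states. Kaftal, Ng and Zhang obtained the equivalence of (i)--(iv) for simple algebras with metrizable tracial simplex and with projection-surjectivity and injectivity. None of these hypotheses is needed here.
\end{abstract}

\maketitle

\section{Introduction}

Much of what makes the Calkin algebra a good target for extension theory survives in any corona algebra that is purely infinite in the sense of Kirchberg and R{\o}rdam \cite{KR}; see \cite{NW} for recent classification results under this assumption. One would therefore like to know which $\sigma$-unital C*-algebras $\A$ have a purely infinite corona algebra $\Ca$.

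The question has a long history for simple $\A$. Lin \cite{Lin91,Lin04} proved that, apart from $\A=\K$, the corona algebra is simple, and then purely infinite, exactly when $\A$ has continuous scale. Kucerovsky and Perera \cite{KP} introduced quasicontinuous scales to treat non-simple coronas of simple algebras of real rank zero, and with Ng \cite{KNP} they treated a class of stable algebras of higher real rank. The closest earlier result is the theorem of Kaftal, Ng and Zhang \cite[Theorem 7.11]{KNZ}. It assumes that $\A$ is simple, has a metrizable tracial simplex, is projection-surjective and injective, and has strict comparison by traces. It concludes, among other things, that quasicontinuity of the scale, strict comparison in $\Ma$, pure infiniteness of $\Ca$, and finiteness of the ideal lattice of $\Ma$ are equivalent. A version for simple pure algebras is recorded in \cite[Theorem 4.5]{NW}. For non-simple $\A$, it is known that weak pure infiniteness and $\mathcal O_\infty$-stability pass, in a suitable form, to $\Ma$ \cite{KR2,FS}. These results concern algebras without traces, and we know of no earlier characterization outside the simple case.

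Our aim is to give such a characterization. Theorem \ref{T:general} does so for every $\sigma$-unital C*-algebra: $\Ca$ is purely infinite if and only if, whenever a series $\sum d_n$ of mutually orthogonal positive elements of $\A$ converges strictly and $\eps>0$, there is an $N$ with
\[
2\sum_{n\ge N}[(d_n-\eps)_+]\le\sum_{n\ge1}[d_n]\quad\text{in }\Cu(\A).
\]
For stable algebras this is a property of the Cuntz semigroup alone, in the spirit of the description of the corona factorization property in \cite{OPR}.

Under strict comparison by traces the criterion becomes geometric (Theorem \ref{T:main}). A non-simple algebra has no single tracial simplex, so we impose quasicontinuity on the extremal tracial states of each $\sigma$-unital hereditary subalgebra separately (Definition \ref{D:qc}). In contrast with the simple case, $\Ca$ can then be purely infinite although $\A$ has infinitely many infinite extremal traces and $\Ca$ has infinitely many ideals (Example \ref{E:lex}). Quasicontinuity is necessary with no comparison hypothesis: when it fails, $\Ca$ has at least $2^{\mathfrak c}$ ideals and a hereditary subalgebra with a tracial state (Theorem \ref{T:necessary}).

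The main difficulty is sufficiency. As in \cite{KNZ17}, a positive multiplier is a sum of two diagonal series modulo $\A$. Comparing these block by block loses constant factors, and so gives only weak pure infiniteness. In a non-simple algebra the overlaps between blocks cannot be discarded, since some quotients may see nothing else. We show that, modulo elements dominated by the other blocks, the overlaps form a purely infinite C*-algebra. We then separate them by the recent theorem of \cite{OAI} that purely infinite C*-algebras are strongly purely infinite. That theorem is used once, in Proposition \ref{P:cut}.

Section 2 collects notation and standard facts. Section 3 treats diagonal series, and Section 4 reduces general multipliers to diagonal ones. Section 5 studies quasicontinuity of the scale and its effect on the ideals of $\Ma$. Section 6 contains the main theorems, their form for stable algebras, and a question that we leave open.

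\section{Notations and preliminaries}

Throughout, $\A$ is a $\sigma$-unital, non-unital C*-algebra, $h\in\A$ is a strictly positive contraction, and $\pi:\Ma\to\Ca$ is the quotient map. Approximate identities $\{e_n\}$ satisfy $e_0=0$ and $e_{n+1}e_n=e_n$. Ideals are closed and two-sided. The ideal and the hereditary subalgebra generated by $a$ are $I(a)$ and $\Her(a)$. The function $f_\delta$ is $0$ on $[0,\delta/2]$, is $1$ on $[\delta,\infty)$, and is linear in between.

\subsection{Cuntz comparison}
We write $\preceq$ and $\sim$ for Cuntz subequivalence and equivalence, $[a]$ for the class of $a$ in $\Cu(\A)$, and $\ll$ for compact containment. Recall that $x\ll[a]$ if and only if $x\le[(a-\eps)_+]$ for some $\eps>0$. If $x\ll y\le\sum_1^\infty z_n$, then $x$ is dominated by a finite partial sum. We refer to this as \emph{compactness}. The following facts are standard \cite{Ror92,KR,CEI}.

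\begin{enumerate}
\item[(C1)] If $a\le b$ are selfadjoint, then $a_+\preceq b_+$. Hence, for positive $a,b$, we have $(a+b-\lambda-\mu)_+\preceq(a-\lambda)_+\oplus(b-\mu)_+$, and $(a-\eps)_+\preceq b$ if $\|a-b\|<\eps$. Also $(x^*x-\eps)_+\sim(xx^*-\eps)_+$.
\item[(C2)] If $a\preceq b$ and $\eps>0$, there is a $w$ with $w^*w=(a-\eps)_+$ and $ww^*\in\Her(b)$. Its polar decomposition gives an embedding $\theta:\Her((a-\eps)_+)\to\Her(b)$ with $\theta(c)\sim c$ for all $c\ge0$.
\item[(C3)] Consequently, if $x'\ll x\le[b]$, there is a positive contraction $c\in\Her(b)$ with $[c]\le x$ and $x'\le[(c-\frac12)_+]$.
\end{enumerate}

A positive element $a$ is \emph{properly infinite} if $a\oplus a\preceq a$; we allow $a=0$. Such an element dominates every positive matrix over $I(a)$. A C*-algebra is purely infinite if and only if all its positive elements are properly infinite, and this property passes to matrix algebras \cite[Proposition 3.5, Theorems 4.16 and 4.23]{KR}. We will need the following result.

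\begin{theorem}[{\cite[Theorem 1.1]{OAI}}]\label{T:OAI}
Let $\mathcal C$ be a C*-algebra all of whose positive elements are properly infinite. For $a,b\in\mathcal C_+$, $c\in\mathcal C$ and $\eta>0$ there are $s,s'\in\mathcal C$ with
\[
\|s^*as-a\|<\eta,\qquad\|s'^*bs'-b\|<\eta,\qquad\|s^*cs'\|<\eta .
\]
\end{theorem}

The next lemma places three copies of a class inside a hereditary subalgebra while keeping room for a prescribed element.

\begin{lemma}\label{L:room}
Let $b\in\A_+$ and $e\in\Her(b)_+$. Suppose that $x'\ll x$ and $6x\le[b]$. Then there are mutually orthogonal $r^-,r^0,r^+,y\in\Her(b)_+$ such that each of $[r^-],[r^0],[r^+]$ dominates $x'$, and $[y]\le2[e]$, $[e]\le2[y]$.
\end{lemma}

\begin{proof}
Write $x=[c]$ and choose $\eps>0$ with $x'\le[(c-2\eps)_+]$. Let $\theta:M_6(\Her((c-\eps)_+))\to\Her(b)$ be given by (C2). Let $r^-,r^0,r^+$ be the elements $\theta(e_{ii}\otimes(c-2\eps)_+)$ for $i=1,2,3$. Put
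\[
u=\theta\big((e_{41}+e_{52}+e_{63})\otimes f_{2\eps}(c)\big),\qquad q=u^*u,
\]
\[
y=(1-q)^{1/2}e(1-q)^{1/2}+ueu^* .
\]
Each of the three elements $r$ satisfies $rq=r$ and $ru=0$, so $ry=0$. Clearly $[y]\le2[e]$. The identity $e=e^{1/2}(1-q)e^{1/2}+e^{1/2}u^*ue^{1/2}$ gives $[e]\le2[y]$.
\end{proof}

\subsection{Diagonal series}
A \emph{diagonal series} is a strictly convergent series $D=\sum d_n$ of mutually orthogonal elements of $\A_+$. Its subseries are diagonal, and so is $f(D)=\sum f(d_n)$ for continuous $f\ge0$ with $f(0)=0$. When $D$ is understood, we write
\[
x_E(\lambda)=\sum_{n\in E}[(d_n-\lambda)_+]\in\Cu(\A)\qquad(E\subset\mathbb N,\ \lambda\ge0).
\]
If $E$ is finite and $\mu<\lambda$, then $x_E(\lambda)\ll x_E(\mu)$.

Let $T\in\Ma_+$. A sufficiently quasicentral approximate identity gives the usual bidiagonal decomposition (see \cite[Theorem 4.2]{KNZ17}):
\begin{equation}\label{e:bidiag}
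\pi(T)=\pi\Big(\sum_{n\ge1}t_n\Big),\qquad t_n=g_n^{1/2}Tg_n^{1/2},\qquad g_n=e_n-e_{n-1}.
\end{equation}
Here $g_ng_m=0$ for $|n-m|\ge2$, so the even and the odd terms form diagonal series. The following is a variant of \cite[Proposition 4.4]{KNZ17}. We also use it in matrix algebras over $\A$.

\begin{lemma}\label{L:transfer}
Let $D=\sum d_n$ be a diagonal series and $\delta>0$. Let $h_j$ be mutually orthogonal positive elements with $h_j\in\Her\big(\sum_{n\in L_j}(d_n-\delta)_+\big)$, where the sets $L_j$ are finite and $\min L_j\to\infty$.
\begin{enumerate}
\item[(i)] Every bounded sequence $c_j\in\Her(h_j)_+$ gives a diagonal series $\sum c_j$.
\item[(ii)] If $S=\sum s_j$ is a diagonal series and $s_j\preceq h_j$ for all $j$, then $S\preceq(D-\delta/2)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The element $\sum_{n\ge m}f_\delta(d_n)$ acts as a unit on $c_j$ for all large $j$, and it tends strictly to $0$ as $m\to\infty$.

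(ii) Given $\eps>0$, choose $w_j$ with $w_j^*w_j=(s_j-\eps)_+$ and $w_jw_j^*\in\Her(h_j)$. Both $\sum w_j^*w_j$ and $\sum w_jw_j^*$ are diagonal series, so $W=\sum w_j$ converges strictly. Since $W^*W=(S-\eps)_+$ and $f_\delta(D)W=W$, we get $(S-\eps)_+\preceq f_\delta(D)\sim(D-\delta/2)_+$.
\end{proof}

\subsection{Traces}
Let $T(\A)$ be the cone of all lower semicontinuous traces $\A_+\to[0,\infty]$, densely defined or not \cite{ERS}, and let $d_\tau$ be the functional on $\Cu(\A)$ induced by $\tau$. Each $\tau$ extends to a lower semicontinuous trace on $\Ma$ by $\tau(X)=\sup_n\tau(X^{1/2}e_nX^{1/2})$. For this extension, $d_\tau(X)=d_\tau(X^{1/2}hX^{1/2})$.

\begin{definition}\label{D:sc}
(i) $\A$ has \emph{strict comparison by traces} (as in \cite{NR}) if $x\le y$ whenever $x,y\in\Cu(\A)$ and there is a $\gamma<1$ with $d_\tau(x)\le\gamma d_\tau(y)$ for all $\tau\in T(\A)$.

(ii) $\Ma$ has \emph{strict comparison by traces} if $S\preceq T$ whenever $S,T$ are positive matrices over $\Ma$, $S\in I(T)$, and there is a $\gamma<1$ with $d_\tau(S)\le\gamma d_\tau(T)$ for all $\tau\in T(\A)$.
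\end{definition}

Condition (i) holds for every exact C*-algebra with almost unperforated Cuntz semigroup, so for AF algebras and exact $\mathcal Z$-stable algebras. It also holds for purely infinite algebras.

For $a\in\A_+$, let $R_a\in\A^{**}$ be the range projection of $a$, and let $\partial(a)$ be the set of extremal tracial states of $\Her(a)$. A bounded positive trace on $\Her(a)$ extends to a normal trace on $\Her(a)^{**}=R_a\A^{**}R_a$. It then extends uniquely to a normal trace on $\A^{**}$ that is supported under the central support of $R_a$. We keep the same name for this extension. For $\tau\in\partial(a)$ its support is a minimal central projection $z_\tau$, so $z_\tau\A^{**}$ is a semifinite factor, and $\tau(R_a)=1$. Distinct elements of $\partial(a)$ have orthogonal supports.

\section{Absorbing tails and diagonal series}

\begin{definition}\label{D:tails}
$\A$ has \emph{absorbing tails} if for every diagonal series $\sum d_n$ and every $\eps>0$ there is an $N$ such that
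\[
2\sum_{n\ge N}[(d_n-\eps)_+]\le\sum_{n\ge1}[d_n].
\]
\end{definition}

In the next two lemmas, $\A$ has absorbing tails and $\sum d_n$ is a diagonal series.

\begin{lemma}\label{L:iterate}
For $\lambda>\mu\ge0$ and $k,m\in\mathbb N$, there is an $N$ such that $k\,x_{[N,\infty)}(\lambda)\le x_{[m,\infty)}(\mu)$.
\end{lemma}

\begin{proof}
For $k=2$, apply the definition to $\sum_{n\ge m}(d_n-\mu)_+$. For $k\le2^j$, subdivide $[\mu,\lambda]$ into $j$ intervals and iterate.
\end{proof}

The hypothesis concerns all diagonal series, and this makes it uniform: far enough out, every element is properly infinite up to an error dominated by the other blocks.

\begin{lemma}\label{L:uniform}
For $\lambda>0$ and $k,m\in\mathbb N$, there is an $N\ge m$ with the following property. If $F\subset[N,\infty)$ is finite and $y\le2x_F(\lambda)$, then
\[
ky\le y+2x_{[m,\infty)\setminus F}(\lambda).
\]
\end{lemma}

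\begin{proof}
Otherwise there are successive finite sets $F_1<F_2<\cdots$ in $[m,\infty)$ and classes $y_l'\ll y_l\le2x_{F_l}(\lambda)$ such that
\begin{equation}\label{e:bad}
ky_l'\not\le y_l+2x_{[m,\infty)\setminus F_l}(\lambda)\quad\text{for all }l.
\end{equation}
For each $m'$, Lemma \ref{L:iterate} gives $2x_{F_l}(\lambda/2)\le x_{[m',\infty)}(\lambda/4)$ for large $l$. By compactness, after passing to a subsequence, there are finite sets $L_1<L_2<\cdots$ with $y_l\le x_{L_l}(\lambda/4)$. By (C3), choose positive contractions $c_l\in\Her\big(\sum_{n\in L_l}(d_n-\lambda/4)_+\big)$ with $[c_l]\le y_l$ and $y_l'\le[(c_l-\frac12)_+]$. The series $\sum c_l$ is diagonal by Lemma \ref{L:transfer}(i). Lemma \ref{L:iterate}, applied to this series, gives for large $l$
\[
ky_l'\le\sum_j[c_j]\le y_l+\sum_{j\ne l}2x_{F_j}(\lambda).
\]
This contradicts \eqref{e:bad}.
\end{proof}

\begin{proposition}\label{P:diagonal}
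$\A$ has absorbing tails if and only if $\pi(D)$ is properly infinite for every diagonal series $D$.
\end{proposition}

\begin{proof}
Suppose that $\pi(D)$ is properly infinite, where $D=\sum d_n$, and let $\eps>0$. Choose $X\in M_{1,2}(\Ma)$ and $k\in M_2(\A)$ with $\|X^*DX+k-D\otimes1_2\|<\eps/4$. Put $P=\sum_{n=N}^Mf_{\eps/2}(d_n)$. By strict convergence, there is an $N$ such that $\|(P\otimes1_2)k\|<\eps/4$ for all $M\ge N$. Then $Y=X(P\otimes1_2)$ has entries in $\A$, and
\[
\|Y^*DY-PDP\otimes1_2\|<\eps/2 .
\]
This inequality persists when $D$ is replaced, in $Y^*DY$, by a long partial sum. Since $(PDP-\eps/2)_+\ge\sum_{n=N}^M(d_n-\eps)_+$, we obtain $2x_{[N,M]}(\eps)\le\sum_n[d_n]$. Now let $M\to\infty$.

Conversely, assume that $\A$ has absorbing tails. Fix $D=\sum d_n$ and $\delta>0$. Let $N(m)$ be the integer of Lemma \ref{L:uniform} for $k=4$ and $\lambda=3\delta$. We choose integers
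\[
n_1^-<n_1<n_1^+<n_2^-<n_2<n_2^+<\cdots
\]
in the order displayed, each one sufficiently large. They define blocks, cores, gaps and edges:
\[
B_i=[n_i,n_{i+1}),\quad K_i=[n_i^+,n_{i+1}^-),\quad G_i=[n_i^-,n_i^+),\quad E_i=B_i\setminus K_i .
\]
Note that $E_i\subset G_i\cup G_{i+1}$. There are four requirements. The first three are:
\begin{enumerate}
\item[(a)] $n_i^+$ satisfies $24\,x_{[n_i^+,\infty)}(3\delta/2)\le x_{[n_i,\infty)}(\delta)$, as Lemma \ref{L:iterate} allows;
\item[(b)] $n_{i+1}^-\ge N(n_i^+)$;
\item[(c)] $n_{i+1}$ satisfies $24\,x_{K_i}(2\delta)\le x_{B_i}(\delta)$, as (a) and compactness allow.
\end{enumerate}
As soon as $n_{i+1}$ is chosen, apply Lemma \ref{L:room} with
\[
b=\sum_{n\in B_i}(d_n-\delta)_+,\quad e=\sum_{n\in E_i}(d_n-3\delta)_+,\quad x'=4x_{K_i}(3\delta),\quad x=4x_{K_i}(2\delta).
\]
We obtain mutually orthogonal $r_i^-,r_i^0,r_i^+,y_i\in\Her(b)$. Each of the first three dominates $4x_{K_i}(3\delta)$, and
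\[
[y_i]\le2x_{E_i}(3\delta),\qquad x_{E_i}(3\delta)\le2[y_i].
\]
Let $i\ge2$ and suppose that $n_{i+1}^+$ has been chosen. By (b), Lemma \ref{L:uniform} applies to $[y_i]$ with $m=n_{i-1}^+$ and $F=G_i\cup G_{i+1}$. It gives
\[
2x_{E_i}(3\delta)\le4[y_i]\le[y_i]+2x_{K_{i-1}}(3\delta)+2x_{K_i}(3\delta)+2x_{[n_{i+1}^+,\infty)}(3\delta).
\]
By compactness we can impose the last requirement:
\begin{enumerate}
\item[(d)] $n_{i+2}^-$ is so large that
\[
2x_{E_i}(4\delta)\le[y_i]+2x_{K_{i-1}}(3\delta)+2x_{K_i}(3\delta)+2x_{K_{i+1}}(3\delta).
\]
\end{enumerate}

For $i\ge2$ put $h_i=y_i+r_{i-1}^++r_i^0+r_{i+1}^-$. These elements are mutually orthogonal, and $h_i$ lies in the hereditary subalgebra generated by the $(d_n-\delta)_+$ with $n\in B_{i-1}\cup B_i\cup B_{i+1}$. Adding $2x_{K_i}(4\delta)$ to both sides of (d) yields $2x_{B_i}(4\delta)\le[h_i]$. By Lemma \ref{L:transfer}(ii),
\[
\sum_{n\ge n_2}(d_n-4\delta)_+\otimes1_2\preceq D .
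\]
Thus $(\pi(D)-4\delta)_+\otimes1_2\preceq\pi(D)$ for every $\delta>0$.
\end{proof}

\section{Cutting a bidiagonal series}

In this section $\A$ has absorbing tails. Fix a positive contraction $T\in\Ma$, a decomposition \eqref{e:bidiag}, and $0<\delta\le1$. For $l,m\ge1$ put
\[
a_l=(t_{3l}-\delta)_+,\qquad b_l=(t_{3l+1}-\delta)_+,\qquad\phi_{m,l}=\sum_{k\ge m,\ k\ne l}\big([a_k]+[b_k]\big).
\]
Let $\Pa=\prod_l\Her(a_l+b_l)$ be the C*-algebra of bounded sequences. The factors are mutually orthogonal, and each $e_n$ annihilates all but finitely many of them. Hence $\sum_{l\in X}y_l$ converges strictly for every $y\in\Pa$ and $X\subset\mathbb N$, and
\[
\rho_X:\Pa\to\Ca,\qquad\rho_X(y)=\pi\Big(\sum_{l\in X}y_l\Big)
\]
is a $*$-homomorphism.

Let $\J$ consist of those $y\in\Pa$ with the following property: for every $\eps>0$ there is a $C\in\mathbb N$ such that, for every $m$,
\[
[(y_l^*y_l-\eps)_+]\le C\phi_{m,l}\quad\text{for all sufficiently large }l.
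\]
By (C1) and the inequality $(y+y')^*(y+y')\le2y^*y+2y'^*y'$, the set $\J$ is closed under sums, adjoints, left multiplication and norm limits. So it is an ideal of $\Pa$.

\begin{lemma}\label{L:quotient}
Every positive element of $\Pa/\J$ is properly infinite.
\end{lemma}

\begin{proof}
Let $y\in\Pa_+$ and $\eps>0$. The series $\sum y_l$ is diagonal and $[y_k]\le[a_k]+[b_k]$. By Lemma \ref{L:iterate}, there are integers $m_l\to\infty$ such that
\[
2[(y_l-2\eps)_+]\le[(y_l-\eps)_+]+\phi_{m_l,l}\quad\text{for all large }l.
\]
For these $l$, (C2) gives a decomposition
\[
(y_l-3\eps)_+\otimes1_2=\alpha_l^*\alpha_l+\beta_l^*\beta_l ,
\]
where $\alpha_l\in M_{1,2}(\A)$, $\alpha_l\alpha_l^*\in\Her((y_l-\eps)_+)$, and $[\beta_l^*\beta_l]\le\phi_{m_l,l}$. Put $\alpha_l=0$ for the other $l$. The entries of $\alpha_l$ lie in $\Her(y_l)$ and are uniformly bounded, so $\alpha=(\alpha_l)\in M_{1,2}(\Pa)$.

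The positive matrix $(y-3\eps)_+\otimes1_2-\alpha^*\alpha$ has its diagonal entries in $\J$, because $m_l\to\infty$. Hence it belongs to $M_2(\J)$. Moreover $f_\eps(y)\alpha=\alpha$. Therefore, modulo $\J$,
\[
(y-3\eps)_+\otimes1_2=\alpha^*\alpha\sim\alpha\alpha^*\preceq y .\qedhere
\]
\end{proof}

\begin{proposition}\label{P:cut}
There are diagonal series $D',D''$ such that $\pi(D')\oplus\pi(D'')\preceq\pi(T)$ and $(\pi(T)-3\delta)_+$ lies in the ideal generated by $\pi(D')$ and $\pi(D'')$.
\end{proposition}

\begin{proof}
Put $\kappa=\delta/8$ and $\eta=\kappa^2/3$. Let $a=(a_l)$ and $b=(b_l)$.

\emph{Step 1: separating $a$ from $b$.} By Lemma \ref{L:quotient}, Theorem \ref{T:OAI} applies in $\Pa/\J$ to $a$, $b$ and $c=a^{1/2}b^{1/2}$. Lift the resulting elements to $s,s'\in\Pa$, and set
\[
v=a^{1/2}s(1-e),\qquad w=b^{1/2}s'(1-e),
\]
where $e$ is far out in an approximate identity of $\J$. Then
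\[
\|v\|^2\le2,\qquad\|w\|^2\le2,\qquad\|v^*w\|<\eta ,
\]
and $z=|v^*v-a|+|w^*w-b|$ has norm less than $2\eta$ modulo $\J$.

\emph{Step 2: choosing the cuts.} Since $(z-2\eta)_+\in\J$, there is a $C$ such that, for every $m$, $[(z_l-3\eta)_+]\le C\phi_{m,l}$ for all large $l$. By compactness, we can choose $m_1<l_1<m_2<l_2<\cdots$ with
\begin{equation}\label{e:far}
[(z_{l_j}-4\eta)_+]\le C\sum_{k\in L_j}\big([a_k]+[b_k]\big),\qquad L_j=[m_j,m_{j+1})\setminus\{l_j\}.
\end{equation}
Let $X=\{l_1,l_2,\dots\}$. The sets $L_j$ are mutually disjoint and do not meet $X$. Define
\[
u_{3l}=v_l\ \text{ and }\ u_{3l+1}=w_l\quad(l\in X),\qquad u_n=t_n^{1/2}\quad\text{for all other }n.
\]
Then $u_nu_n^*\le C't_n$ for a constant $C'$. With $l_0=0$, put
\[
P_j=\sum_{3l_j<n\le3l_{j+1}}u_nu_n^*,\qquad P'=\sum_{j\text{ even}}P_j,\qquad P''=\sum_{j\text{ odd}}P_j .
\]
Both $P'$ and $P''$ are diagonal series, and $\pi(P'+P'')\le C'\pi(T)$.

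In the product $P'P''$, the only nonzero terms are $v_lv_l^*w_lw_l^*$ or its adjoint, one for each $l\in X$. They lie in mutually orthogonal subalgebras, so $\|P'P''\|\le2\eta$. Hence
\[
\|P'^{1/2}P''^{1/2}\|^2\le\|P'P''\|<\kappa^2 .
\]
The row $Z=(P'^{1/2},P''^{1/2})$ therefore satisfies $\|Z^*Z-P'\oplus P''\|<\kappa$. Put $D'=(P'-\kappa)_+$ and $D''=(P''-\kappa)_+$. By (C1), $D'\oplus D''\preceq ZZ^*=P'+P''$, which proves the first assertion.

\emph{Step 3: the ideal.} Let $J$ be the ideal generated by $\pi(D')$ and $\pi(D'')$, and write $\|\cdot\|_J$ for the norm modulo $J$. Then $\|\pi(P'+P'')\|_J\le2\kappa$. Let $T_0$ be the sum of those $t_n$ for which $n$ is not of the form $3l$ or $3l+1$ with $l\in X$. Each of $\pi(T_0)$, $\rho_X(vv^*)$ and $\rho_X(ww^*)$ is majorized by $\pi(P'+P'')$, so it has norm at most $2\kappa$ modulo $J$.

For $i=0,1$, the diagonal series $D_i=\sum_{k\notin X}t_{3k+i}$ satisfies $D_i\le T_0$. As $2\kappa<\delta/2$, we have $\pi((D_i-\delta/2)_+)\in J$. By \eqref{e:far} and Lemma \ref{L:transfer}(ii) in $M_{2C}(\A)$, the element $\rho_X((z-4\eta)_+)$ is Cuntz dominated by $C$ copies of $\pi((D_0-\delta/2)_+)\oplus\pi((D_1-\delta/2)_+)$. Thus $\|\rho_X(z)\|_J\le4\eta\le\kappa$.

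Since $a\le v^*v+z$ and $b\le w^*w+z$, both $\|\rho_X(a)\|_J$ and $\|\rho_X(b)\|_J$ are at most $3\kappa$. Therefore
\[
\|\pi(T)\|_J\le\|\pi(T_0)\|_J+2\delta+\|\rho_X(a)\|_J+\|\rho_X(b)\|_J\le2\delta+8\kappa=3\delta ,
\]
that is, $(\pi(T)-3\delta)_+\in J$.
\end{proof}

\section{Quasicontinuous scale and ideals in $\Ma$}

For $a\in\A_+$ put
\[
F_\infty(a)=\{\tau\in\partial(a)\mid\tau(1-e_n)=\infty\text{ for all }n\}.
\]
By normality, $\tau(1-e_n)\to0$ for every other $\tau\in\partial(a)$.

\begin{definition}\label{D:qc}
$\A$ has \emph{quasicontinuous scale} if, for every $a\in\A_+$, the set $F_\infty(a)$ is finite and $\tau(1-e_n)\to0$ uniformly on $\partial(a)\setminus F_\infty(a)$.
\end{definition}

Equivalently, for all $a\in\A_+$ and $\delta>0$ there is an $n$ such that $\tau(1-e_n)<\delta$ for all but finitely many $\tau\in\partial(a)$.

If $R\in\A^{**}$ is a projection with $\|e_nR\|\le\frac12$, then $R\le2R(1-e_n)R$. So for every normal trace $\tau$,
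\begin{equation}\label{e:tail}
\tau(R)\le2\tau(1-e_n).
\end{equation}
If $\{e_m'\}$ is another approximate identity, this applies to the range projection of $1-e_m'$ for large $m$. Hence the definition does not depend on $\{e_n\}$.

\begin{proposition}\label{P:simple}
If $\A$ is simple and has a nonzero densely defined lower semicontinuous trace, then Definition \ref{D:qc} agrees with the definition in \cite{KNZ17,KNZ}.
\end{proposition}

\begin{proof}
Let $\Delta$ be the simplex of such traces normalized on a nonzero positive element $e$ of the Pedersen ideal. Put $\mathcal S(\tau)=\tau(1)$ and $F_\infty=\{\tau\in\partial_e\Delta\mid\mathcal S(\tau)=\infty\}$. The definition in \cite{KNZ} asks that $F_\infty$ be finite, that the complementary face $F'$ of $\co F_\infty$ be closed, and that $\mathcal S$ be finite and continuous on $F'$.

For $a\ne0$, the set $\partial(a)$ consists of the traces $\tau/d_\tau(a)$ with $\tau\in\partial_e\Delta$ and $d_\tau(a)<\infty$. The function $\tau\mapsto d_\tau(a)$ is bounded away from $0$ on $\Delta$, and for $a=e$ it is also bounded. The functions $\tau\mapsto\tau(e_n)$ are finite and continuous. So Definition \ref{D:qc} says that $F_\infty$ is finite and $\tau(1-e_n)\to0$ uniformly on $Y=\partial_e\Delta\setminus F_\infty$. This follows from the definition in \cite{KNZ} by Dini's theorem.

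Conversely, assume Definition \ref{D:qc}, and let $K$ be the closed convex hull of $Y$. The functions $\tau\mapsto\tau(1-e_n)$ are affine and lower semicontinuous, so they tend to $0$ uniformly on $K$. Hence $\mathcal S$ is finite and continuous on $K$. By the Krein--Milman theorem, $\Delta=\co(K\cup F_\infty)$. It follows that $K=\{\mathcal S<\infty\}$ is a face, and that it contains every face disjoint from $\co F_\infty$. Thus $K=F'$.
\end{proof}

The next theorem requires no comparison property. Where \cite{KNZ} uses projection-surjectivity to realize prescribed affine functions, we use Kaplansky's density theorem to separate a sequence of extremal traces.

\begin{theorem}\label{T:necessary}
If $\A$ does not have quasicontinuous scale, then some hereditary subalgebra of $\Ca$ has a tracial state, and $\Ca$ has at least $2^{\mathfrak c}$ ideals.
\end{theorem}

\begin{proof}
There are a positive contraction $a\in\A$, a number $0<\delta<1$, and distinct $\sigma_j\in\partial(a)$ with $\sigma_j(1-e_j)\ge\delta$. Let $\sigma$ be a weak$^*$ cluster point of the sequence $(\sigma_j)$. It is a positive trace on $\Her(a)$ of norm at most $1$. The projections $z_{\sigma_j}$ are mutually orthogonal, so $\sigma(z_{\sigma_j}R_a)\to0$.

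We construct a subsequence $(\tau_l)$ of $(\sigma_j)$, integers $m_1<M_1<m_2<M_2<\cdots$, and contractions $x_l\in\A$, such that
\begin{enumerate}
\item[(a)] $x_l^*x_l\in\Her(a)$ and $x_lx_l^*\in\Her(e_{M_l}-e_{m_l})$;
\item[(b)] $\tau_l((x_l^*x_l-\frac12)_+)>\delta/4$;
\item[(c)] $\sigma(x_l^*x_l)<2^{-l}$, and $\tau_j(x_l^*x_l)<2^{-l}$ for all $j\ne l$.
\end{enumerate}
Suppose that the first $l-1$ steps are done, and fix $m_l>M_{l-1}$. Since $\sigma$ is a cluster point, we can choose a later term $\tau_l$ of the sequence with
\[
\tau_l(1-e_{m_l})\ge\delta,\qquad\sigma(z_{\tau_l}R_a)<2^{-l},\qquad\tau_l(x_i^*x_i)<2^{-i}\quad(i<l).
\]
Choose $M_l$ with $\tau_l(e_{M_l}-e_{m_l})>\delta/2$. Put $g=e_{M_l}-e_{m_l}$. By comparability of projections in the factor $z_{\tau_l}\A^{**}$, there is a partial isometry $V$ in this factor with $V^*V\le R_a$, $VV^*\le R_g$, and
\[
\tau_l(V^*V)=\min\{1,\tau_l(R_g)\}>\delta/2 .
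\]
Moreover $\sigma(V^*V)<2^{-l}$, and $\tau_j(V^*V)=0$ for $j<l$. By Kaplansky's theorem, $V$ is a strong$^*$ limit of contractions $x=g^{1/k}ya^{1/k}$ with $y\in\A$. Then $x^*x\to V^*V$ and $(x^*x-\frac12)_+\to\frac12V^*V$ strongly in $R_a\A^{**}R_a$, where all our traces are bounded and normal. A suitable such $x$ serves as $x_l$.

Put $b_l=(x_lx_l^*-\frac12)_+$. By (a), $T=\sum b_l$ is a diagonal series. We have $d_{\tau_j}(b_j)\le\tau_j(R_a)=1$, and $d_{\tau_j}(b_l)\le2^{1-l}$ for $l\ne j$. Thus each $\tau_j$ restricts to a trace of norm at most $3$ on $H=\overline{T\Ma T}$.

For a free ultrafilter $\omega$, let $\varphi=\lim_\omega\tau_j|_H$. The elements $u_k=\sum_{l\le k}b_l^{1/k}$ form an approximate unit of the ideal $H\cap\A$ of $H$. Hence
\[
\psi_\omega(x)=\varphi(x)-\lim_k\varphi(u_kx)
\]
is a bounded positive trace on $H$ that vanishes on $H\cap\A$. It descends to $\pi(H)=\Her(\pi(T))$. For $E\subset\mathbb N$ and $T_E=\sum_{l\in E}b_l$,
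\[
\psi_\omega(T_E)=\varphi(T_E)-\sum_{l\in E}\varphi(b_l)=\lim_m\varphi(T_{E\cap[m,\infty)}).
\]
By (b) and (c), this is at least $\delta/4$ if $E\in\omega$, and is $0$ if $E\notin\omega$. So $\psi_\omega\ne0$, and the ideal $\{x\in\pi(H)\mid\psi_\omega(x^*x)=0\}$ determines $\omega$. There are $2^{\mathfrak c}$ free ultrafilters, and distinct ideals of a hereditary subalgebra generate distinct ideals of $\Ca$.
\end{proof}

In the other direction, quasicontinuity controls the tails of diagonal series at all traces simultaneously.

\begin{lemma}\label{L:ranks}
Assume that $\A$ has quasicontinuous scale. Let $a\in\A_+$, let $\sum s_n$ be a diagonal series, and let $\lambda>0$. Put $x_N=\sum_{n\ge N}[(s_n-\lambda)_+]$. Suppose that $(s_n-\lambda)_+\in I(a)$ for all large $n$, and that for each $\tau\in F_\infty(a)$ some $d_\tau(x_N)$ is finite. Then for every $\gamma>0$ there is an $N$ with
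\[
d_\tau(x_N)\le\gamma\,d_\tau(a)\quad\text{for all }\tau\in T(\A).
\]
\end{lemma}

\begin{proof}
Choose $k$ with $2\tau(1-e_k)\le\gamma$ for all $\tau\in\partial(a)\setminus F_\infty(a)$. Let $R_N$ be the range projection of $\sum_{n\ge N}(s_n-\lambda)_+$. Then
\[
\|e_kR_N\|\le\Big\|e_k\sum_{n\ge N}f_\lambda(s_n)\Big\|\longrightarrow0 .
\]
By \eqref{e:tail}, for large $N$ we have $d_\tau(x_N)=\tau(R_N)\le\gamma$ on $\partial(a)\setminus F_\infty(a)$. For each of the finitely many $\tau\in F_\infty(a)$ we have $d_\tau(x_N)\to0$. So we may fix $N$ such that $d_\tau(x_N)\le\gamma$ on $\partial(a)$ and $x_N\in\Cu(I(a))=\Cu(\Her(a))$.

The function $\tau\mapsto d_\tau(x_N)$ is affine and lower semicontinuous on the compact convex set of positive traces on $\Her(a)$ of norm at most $1$. The extreme points of this set are $0$ and the points of $\partial(a)$. By the Krein--Milman theorem, the function is at most $\gamma$ throughout. If $\tau\in T(\A)$ and $d_\tau(a)<\infty$, then $\tau|_{\Her(a)}$ has norm $d_\tau(a)$, and the inequality follows by homogeneity. If $d_\tau(a)=\infty$ there is nothing to prove.
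\end{proof}

\begin{theorem}\label{T:sufficient}
Assume that $\A$ has quasicontinuous scale and strict comparison by traces.
\begin{enumerate}
\item[(i)] $\A$ has absorbing tails.
\item[(ii)] If $\A$ has finitely many ideals, then so does $\Ma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Given a diagonal series $\sum d_n$ and $\eps>0$, put $a=\sum2^{-n}d_n$, so that $[a]=\sum[d_n]$. Lemma \ref{L:ranks} applies with $s_n=d_n$, $\lambda=\eps$ and $\gamma=\frac13$. Strict comparison then gives $2x_N\le[a]$.

(ii) Since $\A$ has finitely many ideals, each ideal $I$ is generated by an element $a_I=(b-\eps)_+$ with $b\in I_+$ and $\eps>0$. Let $D=\sum d_n$ be a diagonal series and $\mu>0$. The ideal generated by $\{(d_n-\mu)_+\mid n\ge m\}$ is independent of $m$ for large $m$; call it $I$. Put
\[
F=\Big\{\tau\in F_\infty(a_I)\ \Big|\ \sum_{n\ge m}d_\tau((d_n-\mu)_+)=\infty\text{ for all }m\Big\}.
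\]
Call $(I,F)$ the \emph{type} of $(D,\mu)$. There are finitely many types. We claim that if $(S,\lambda)$ and $(D,\mu)$ have the same type $(I,F)$, then
\begin{equation}\label{e:type}
(\pi(S)-2\lambda)_+\in I(\pi(D)).
\end{equation}

Write $S=\sum s_n$. For large $m$, the element $a=\sum_{n\ge m}2^{-n}(d_n-\mu)_+$ generates $I$. Let $\tau\in F_\infty(a)$. Since $a_I$ generates $I$ and $[a_I]$ is dominated by a multiple of $[a]$, we have $0<d_\tau(a_I)<\infty$. So a multiple of $\tau$ lies in $F_\infty(a_I)$. It is not in $F$, because $d_\tau(a)=1$. Thus the hypotheses of Lemma \ref{L:ranks} hold, and by strict comparison there is an $N$ with
\[
\sum_{n\ge N}[(s_n-\lambda)_+]\le\sum_{n\ge m}[(d_n-\mu)_+].
\]
Using this and compactness, choose $m_1,N_1,m_2,N_2,\dots$ in this order, with both sequences strictly increasing, so that
\[
\sum_{N_j\le n<N_{j+1}}[(s_n-2\lambda)_+]\le\sum_{m_j\le n<m_{j+2}}[(d_n-\mu)_+]\quad\text{for all }j.
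\]
Applying Lemma \ref{L:transfer}(ii) separately to even and odd $j$ proves \eqref{e:type}.

By \eqref{e:bidiag}, an ideal $J$ of $\Ca$ is generated by the images of diagonal series that it contains. By \eqref{e:type}, $J$ is determined by the set of types of the pairs $(D,\mu)$ with $\pi(D)\in J$. Hence $\Ca$ has finitely many ideals. Finally, an ideal of $\Ma$ is determined by its intersection with $\A$ and its image in $\Ca$.
\end{proof}

\section{Characterization of purely infinite corona algebras}

We begin with the criterion that holds in full generality.

\begin{theorem}\label{T:general}
For a $\sigma$-unital, non-unital C*-algebra $\A$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\A$ has absorbing tails;
\item[(ii)] $\pi(D)$ is properly infinite for every diagonal series $D$;
\item[(iii)] $\Ca$ is purely infinite.
\end{enumerate}
These conditions imply that $\A$ has quasicontinuous scale.
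\end{theorem}

\begin{proof}
Proposition \ref{P:diagonal} gives (i)$\Leftrightarrow$(ii), and (iii)$\Rightarrow$(ii) is clear. Assume (i) and (ii). Let $T\in\Ma$ be a positive contraction and $0<\delta\le1$, and let $D',D''$ be given by Proposition \ref{P:cut}. The element $\pi(D')\oplus\pi(D'')$ is properly infinite, so it dominates every positive matrix over the ideal it generates. Hence
\[
(\pi(T)-3\delta)_+\otimes1_2\preceq\pi(D')\oplus\pi(D'')\preceq\pi(T).
\]
Letting $\delta\to0$ gives (iii).

A hereditary subalgebra of a purely infinite C*-algebra has no tracial state $\varphi$, since otherwise $2d_\varphi(x)\le d_\varphi(x)\le1$ for all $x\ge0$. The last assertion therefore follows from Theorem \ref{T:necessary}.
\end{proof}

\begin{proposition}\label{P:comparison}
If $\Ma$ has strict comparison by traces, then $\Ca$ is purely infinite. The converse holds if $\A$ has strict comparison by traces.
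\end{proposition}

\begin{proof}
The first statement follows the idea of the corresponding implication in \cite{KNZ}. Let $S\in\Ma_+$ and $T=S\oplus h\oplus h\oplus h$. Then $S\oplus S\in I(T)$, and $d_\tau(S\oplus S)\le\frac23d_\tau(T)$ because $d_\tau(S)\le d_\tau(h)$. So $S\oplus S\preceq T$, and $\pi(S)$ is properly infinite.

For the converse, the hypotheses pass to matrix algebras, so we may take $S,T\in\Ma_+$. Assume that $S\in I(T)$ and $d_\tau(S)\le\gamma d_\tau(T)$ for all $\tau$, where $\gamma<1$. Fix $\eps>0$ and an integer $k\ge2$ with $\gamma k/(k-1)<1$. Since $\pi(S)\otimes1_k\preceq\pi(T)$, there is an $X\in M_{1,k}(\Ma)$ with $\|\pi(X^*TX-S\otimes1_k)\|<\eps$. Compressing by $(1-e_n)^{1/2}$ for large $n$ gives
\[
(S_1-\eps)_+\otimes1_k\preceq T,\qquad\text{where }S_1=(1-e_n)^{1/2}S(1-e_n)^{1/2}.
\]
Put $s_0=S^{1/2}e_nS^{1/2}\in\A$. By (C1), $(S-4\eps)_+\preceq s_0\oplus(S_1-4\eps)_+$.

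Let $\theta:M_k(\Her((S_1-2\eps)_+))\to\Her(T)$ be given by (C2) in $\Ma$, and set
\[
q=\theta(e_{11}\otimes f_{4\eps}(S_1)),\qquad r=\theta(e_{11}\otimes(S_1-4\eps)_+),\qquad c=(1-q)T(1-q).
\]
Then $c,r\in\Her(T)$ are orthogonal, and $T\preceq c\oplus q$. The element $\theta((1-e_{11})\otimes f_{4\eps}(S_1))$ lies in $\Her(T)$ and is orthogonal to $q$, so it lies in $\Her(c)$. Thus $(k-1)d_\tau(q)\le d_\tau(c)$, and for all $\tau$,
\[
d_\tau(s_0)\le\gamma\,d_\tau(T)\le\frac{\gamma k}{k-1}\,d_\tau(c^{1/2}hc^{1/2}).
\]
Strict comparison in $\A$ gives $s_0\preceq c$. Hence $(S-4\eps)_+\preceq c+r\preceq T$.
\end{proof}

We can now assemble the geometric characterization.

\begin{theorem}\label{T:main}
Let $\A$ be a $\sigma$-unital, non-unital C*-algebra with strict comparison by traces. The following are equivalent:
\begin{enumerate}
\item[(i)] $\A$ has quasicontinuous scale;
\item[(ii)] $\Ma$ has strict comparison by traces;
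\item[(iii)] $\Ca$ is purely infinite;
\item[(iii$'$)] no hereditary subalgebra of $\Ca$ has a tracial state.
\end{enumerate}
They are implied by the following condition, and are equivalent to it if $\A$ has finitely many ideals:
\begin{enumerate}
\item[(iv)] $\Ma$ has finitely many ideals.
\end{enumerate}
\end{theorem}

\begin{proof}
We indicate where strict comparison in $\A$ is used.

(i)$\Rightarrow$(iii). By Theorem \ref{T:sufficient}(i), which uses it, and Theorem \ref{T:general}.

(iii)$\Rightarrow$(iii$'$). This was noted in the proof of Theorem \ref{T:general}, and needs no comparison.

(iii$'$)$\Rightarrow$(i) and (iv)$\Rightarrow$(i). By Theorem \ref{T:necessary}, which needs no comparison.

(ii)$\Leftrightarrow$(iii). By Proposition \ref{P:comparison}. Comparison is used only for (iii)$\Rightarrow$(ii).

(i)$\Rightarrow$(iv), when $\A$ has finitely many ideals. By Theorem \ref{T:sufficient}(ii), which uses it.
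\end{proof}

For stable algebras the approximate identity disappears from both criteria.

\begin{corollary}\label{C:stable}
Let $\A$ be a $\sigma$-unital stable C*-algebra.
\begin{enumerate}
\item[(i)] $\Ca$ is purely infinite if and only if, whenever $x_n'\ll x_n$ in $\Cu(\A)$ for all $n\ge1$, there is an $N$ with $2\sum_{n\ge N}x_n'\le\sum_{n\ge1}x_n$.
\item[(ii)] If $\Ca$ is purely infinite, then every $\sigma$-unital hereditary subalgebra of $\A$ has finitely many extremal tracial states. The converse holds if $\A$ has strict comparison by traces.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The condition clearly implies that $\A$ has absorbing tails. Conversely, given $x_n'\ll x_n$, use (C3) to choose positive contractions $c_n\in\A$ with $[c_n]\le x_n$ and $x_n'\le[(c_n-\frac12)_+]$. Take isometries $V_n\in\Ma$ with $\sum V_nV_n^*=1$ strictly, and apply Definition \ref{D:tails} to the diagonal series $\sum V_nc_nV_n^*$.

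(ii) Identify $\A$ with $\A\otimes\K$ and use an approximate identity $e_n\otimes p_n$, where the $p_n$ are projections of finite rank. Then $1-e_n\otimes p_n$ majorizes a projection equivalent to the properly infinite projection $1$. So $F_\infty(a)=\partial(a)$ for every $a$, and Theorems \ref{T:general} and \ref{T:main} apply.
\end{proof}

\begin{example}\label{E:lex}
Let $\A$ be a stable AF algebra whose $K_0$ group is totally ordered. If $\tau$ is a tracial state of $\Her(a)$ and $p,q\in\Her(a)$ are projections with $\tau(p)>0$, then
\[
\tau(q)/\tau(p)=\sup\{m/n\mid m[p]\le n[q]\}.
\]
So $\Her(a)$ has at most one tracial state, and $\Ca$ is purely infinite.

Take in particular $K_0(\A)=\bigoplus_1^\infty\mathbb Z$, where a nonzero element is positive if its last nonzero coordinate is positive. Then $\A$ has an infinite chain of ideals $I_1\subset I_2\subset\cdots$. Each quotient $I_n/I_{n-1}\cong\K$ (with $I_0=0$) gives an extremal trace, and all these traces have infinite scale. If the projection $p_n$ generates $I_n$ and the $V_k$ are as above, the elements $\pi(\sum_kV_kp_nV_k^*)$ generate distinct ideals, as one sees in the coronas of the algebras $\A/I_n$. So finiteness of the ideal lattice of $\Ca$ is no longer necessary for pure infiniteness.

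By contrast, $c_0\otimes\K$ also has countably many extremal traces, but its corona is not purely infinite. What matters is whether infinitely many of them are finite and nonzero on a common element.
\end{example}

\begin{remark}
Strict comparison cannot simply be deleted from Theorem \ref{T:main}. Iterating the condition of Corollary \ref{C:stable}(i) shows that if $x\le my_n$ for a fixed $m$ and all $n$, then $x\le\sum y_n$. This implies the corona factorization property for $\Cu(\A)$ \cite{OPR}. That property fails for R{\o}rdam's simple algebra $W$ with a finite and an infinite projection \cite{Ror03}, by \cite[Theorem 5.8]{BP}. So $W\otimes\K$, whose scale is vacuously quasicontinuous, does not have a purely infinite corona. For algebras of this kind, Theorem \ref{T:general} is the applicable criterion.
\end{remark}

\begin{remark}
Let $\A$ be simple with non-empty tracial simplex. The definitions of strict comparison in \cite{KNZ} are worded differently from Definition \ref{D:sc}, but our results cover that setting too. By Proposition \ref{P:simple} and Theorem \ref{T:necessary}, conditions (iii) and (iv) each imply (i) with no further hypothesis. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv) are proved in \cite{KNZ17,KNZ} from strict comparison alone. For a metrizable simplex, the removal of projection-surjectivity and injectivity is already indicated by \cite[Theorem 4.5]{NW} together with \cite{Thiel}. The emphasis here is on non-simple algebras and on Theorem \ref{T:general}.

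We have not sought non-simple counterparts of the conditions in \cite{KNZ} on the ideals $I_{\min}$ and $I_{\mathrm{fin}}$, or on $V(\Ma)$. We also leave open whether, for a simple $\A$ with no comparison property, pure infiniteness of $\Ca$ is equivalent to finiteness of its ideal lattice.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} J. Bosa and H. Petzka, \emph{Comparison properties of the Cuntz semigroup and applications to C*-algebras}, arXiv:1603.07199.

\bibitem{CEI} K. T. Coward, G. A. Elliott and C. Ivanescu, \emph{The Cuntz semigroup as an invariant for C*-algebras}, J. Reine Angew. Math. 623 (2008), 161--193.

\bibitem{ERS} G. A. Elliott, L. Robert and L. Santiago, \emph{The cone of lower semicontinuous traces on a C*-algebra}, Amer. J. Math. 133 (2011), 969--1005.

\bibitem{FS} I. Farah and G. Szab\'o, \emph{Coronas and strongly self-absorbing C*-algebras}, arXiv:2411.02274.

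\bibitem{KNZ17} V. Kaftal, P. W. Ng and S. Zhang, \emph{Strict comparison of positive elements in multiplier algebras}, Canad. J. Math. 69 (2017), 373--407.

\bibitem{KNZ} V. Kaftal, P. W. Ng and S. Zhang, \emph{Purely infinite corona algebras}, J. Operator Theory 82 (2019), 307--355; arXiv:1804.02618.

\bibitem{KR} E. Kirchberg and M. R{\o}rdam, \emph{Non-simple purely infinite C*-algebras}, Amer. J. Math. 122 (2000), 637--666.

\bibitem{KR2} E. Kirchberg and M. R{\o}rdam, \emph{Infinite non-simple C*-algebras: absorbing the Cuntz algebra $\mathcal O_\infty$}, Adv. Math. 167 (2002), 195--264.

\bibitem{KNP} D. Kucerovsky, P. W. Ng and F. Perera, \emph{Purely infinite corona algebras of simple C*-algebras}, Math. Ann. 346 (2010), 23--40.

\bibitem{KP} D. Kucerovsky and F. Perera, \emph{Purely infinite corona algebras of simple C*-algebras with real rank zero}, J. Operator Theory 65 (2011), 131--144.

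\bibitem{Lin91} H. Lin, \emph{Simple C*-algebras with continuous scales and simple corona algebras}, Proc. Amer. Math. Soc. 112 (1991), 871--880.

\bibitem{Lin04} H. Lin, \emph{Simple corona C*-algebras}, Proc. Amer. Math. Soc. 132 (2004), 3215--3224.

\bibitem{NR} P. W. Ng and L. Robert, \emph{Sums of commutators in pure C*-algebras}, M\"unster J. Math. 9 (2016), 121--154.

\bibitem{NW} P. W. Ng and C. Wang, \emph{A note on purely infinite corona algebras and extensions}, arXiv:2602.20591.

\bibitem{OAI} OpenAI, \emph{Weak pure infiniteness and $\mathcal O_\infty$ absorption}, preprint, 25 September 2026, \texttt{github.com/openai/math}, result 303 (with a Lean formalization).

\bibitem{OPR} E. Ortega, F. Perera and M. R{\o}rdam, \emph{The corona factorization property, stability, and the Cuntz semigroup of a C*-algebra}, Int. Math. Res. Not. (2012), 34--66.

\bibitem{Ror92} M. R{\o}rdam, \emph{On the structure of simple C*-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. 107 (1992), 255--269.

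\bibitem{Ror03} M. R{\o}rdam, \emph{A simple C*-algebra with a finite and an infinite projection}, Acta Math. 191 (2003), 109--142.

\bibitem{Thiel} H. Thiel, \emph{Ranks of operators and pureness of C*-algebras}, arXiv:2610.06761.

\end{thebibliography}

\end{document}
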